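\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the asymptotic optimality of the\\
Westfall--Young permutation procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Westfall--Young procedure corrects for multiple testing without a model for
the dependence among the tests. Meinshausen, Maathuis and B\"uhlmann showed that,
for sparse alternatives and block-independent tests, it is asymptotically as
powerful as a single-step oracle. We derive their theorem from one elementary
inequality for a union of random sets. The proof gives a finite-sample bound, and
it allows blocks of size $o(B)$ instead of $o(\sqrt B)$, where $B$ is the number
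of blocks.
\end{abstract}

\section{Introduction}

When many dependent hypotheses are tested at once, the Bonferroni correction can
keep the family-wise error rate (FWER) far below its nominal level, at a cost in
power. The best fixed threshold for the $p$-values depends on their joint null
distribution and on which hypotheses are true, so only an oracle could use it. The
method of Westfall and Young \cite{WY} estimates this threshold by permuting the
data. Meinshausen, Maathuis and B\"uhlmann \cite{MMB} showed that asymptotically
nothing is lost by doing so, provided that false hypotheses are rare and the tests
fall into many small independent blocks.

In this note we give a short proof of their theorem. Fix a threshold, and let
$U_b$ be the set of permutations under which some null $p$-value in block $b$ is
at most that threshold. Apart from a small contribution of the false hypotheses,
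the Westfall--Young estimate of the FWER is the proportion $\mu(\bigcup_bU_b)$ of
permutations covered by these random sets. Its mean is the true FWER, and its
variance satisfies
\[
 \Var\mu\Bigl(\bigcup_b U_b\Bigr)\le\sum_b E\bigl[\mu(U_b)^2\bigr].
\]
This inequality takes a few lines to prove. Since the sets $U_b$ are small, the
theorem then follows from Chebyshev's inequality. No outside result beyond
elementary probability is needed.

\subsection{Related work}\label{sec:related}

The closest work is the original proof \cite[Section~6.2]{MMB}, the only other
proof known to us. From it we keep the use of Chebyshev's inequality, the union
bound for the false hypotheses, the $O(1/B)$ bound on the oracle threshold and the
telescoping of a difference of products. That proof has five lemmas. It conditions
on the data, represents each block as a mixture of Bernoulli variables, and bounds
the support of the mixing law in order to control a covariance uniformly over the
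blocks. The inequality above makes these steps unnecessary. It also avoids a
factorization in \cite{MMB} that does not hold in general; see
Section~\ref{sec:discussion}.

Studying a permutation distribution through pairs of permutations goes back to
Hoeffding \cite{Hoeffding}. Robbins \cite{Robbins} expressed the moments of the
measure of a random set through coverage probabilities, and Stam \cite{Stam}
studied the variance of the volume covered by independent random sets. When the
$U_b$ are independent, our inequality is also a direct consequence of the
Efron--Stein inequality \cite{ES}, in the form of \cite[Theorem~3.1]{BLM}, because
deleting $U_b$ changes the covered proportion by at most $\mu(U_b)$. We prove it
directly under the weaker independence assumption of \cite{MMB}. For FWER control
by the Westfall--Young method, see Romano and Wolf \cite{RW} and Hemerik
\cite{Hemerik}. Koning \cite{Koning} examines its power when false hypotheses are
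common.

\section{The oracle and Westfall--Young thresholds}

The setting is that of \cite{MMB}.

\subsection{Preliminaries and notation}

A data matrix $W$ with $n$ observations is used to test $m$ hypotheses. The
$p$-values $p_1(W),\ldots,p_m(W)$ lie in a set $S_n\subseteq[0,1]$. We write $I$
for the index set of the true null hypotheses, $I'$ for its complement, and $P$
for probability under the data-generating law. All of these, as well as $n$, may
depend on $m$.

The group $\G$ of permutations of $\{1,\ldots,n\}$ acts on $W$, typically by
permuting the responses. Let $\mu(A)=|A|/|\G|$ for $A\subseteq\G$. The permutation
distribution of a statistic $f$ is given by
\[
 P^*\bigl(f(W)\le s\bigr)=\mu\{g\in\G: f(gW)\le s\}.
\]

\subsection{Single-step procedures}

A single-step procedure rejects the hypotheses whose $p$-values do not exceed a
common threshold. At level $\alpha$, the oracle and Westfall--Young thresholds are
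\begin{align*}
 c(\alpha)&=\max\Bigl\{s\in S_n:
   P\Bigl(\min_{j\in I}p_j(W)\le s\Bigr)\le\alpha\Bigr\},\\
 \hat c(\alpha)&=\max\Bigl\{s\in S_n:
   P^*\Bigl(\min_{1\le j\le m}p_j(W)\le s\Bigr)\le\alpha\Bigr\},
\end{align*}
with $\max\varnothing=0$. As in \cite{MMB}, the first maximum is taken to be
attained whenever its set is nonempty. The second may be read as a supremum.

\section{Asymptotic optimality}

\subsection{Assumptions}

We list the assumptions of \cite{MMB} with their original labels. Limits are taken
as $m\to\infty$.

\begin{itemize}
\item[(A1)] The hypotheses are partitioned into blocks $A_1,\ldots,A_B$, each of
which meets $I$. Put $p^{(b)}(W)=\min_{j\in A_b\cap I}p_j(W)$. For all
$g,h\in\G$, equal or not, the $B$ variables $\min\{p^{(b)}(gW),p^{(b)}(hW)\}$ are
mutually independent.
\item[(A2)] $|I'|=o(B)$.
\item[(A3)] The largest block size $m_B=\max_b|A_b|$ is $o(\sqrt B)$.
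\item[(B1)] If $G$ is uniform on $\G$ and independent of $W$, then
$(p_j(GW))_{j\in I}$ has the same law as $(p_j(W))_{j\in I}$.
\item[(B2)] For a constant $r<\infty$, we have
$s/r\le P^*(p_j(W)\le s)\le rs$ for all $j$ and $W$, when $s$ is the oracle
threshold.
\item[(B3)] $P(p_j(W)\le s)=s$ for all $j\in I$ and $s\in S_n$.
\end{itemize}

The theorem involves two levels, $\alpha$ and $\alpha-\delta$. In \cite{MMB},
assumption (B2) is stated for $s=c(\alpha)$ and, after a change of variables,
applied with $s=c(\alpha-\delta)$. Either version suffices here.

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $0<\delta<\alpha<1$ and $L=\log\{1/(1-\alpha)\}$. Assume \textup{(A1)},
\textup{(B1)}, \textup{(B3)} and the upper bound in \textup{(B2)}. If
$rL|I'|/B\le\delta/2$, then
\begin{equation}\label{eq:main}
 P\{\hat c(\alpha)<c(\alpha-\delta)\}\le\frac{4rL^2}{\delta^2}\,\frac{m_B}{B}.
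\end{equation}
In particular, if \textup{(A2)} holds and $m_B=o(B)$, then
\[
 P\{\hat c(\alpha)\ge c(\alpha-\delta)\}\to1\qquad\text{as }m\to\infty.
\]
\end{theorem}

Since (A3) implies $m_B=o(B)$, this contains Theorem~1 of \cite{MMB}. To compare
the two conditions, suppose that all blocks have size $k$. Then (A3) requires
$k=o(m^{1/3})$, whereas $m_B=o(B)$ permits $k=o(m^{1/2})$. The proof is in
Section~\ref{sec:proofs}.

\section{Discussion}\label{sec:discussion}

The reason for the theorem is that the outcomes under two permutations can be
positively correlated only through a block that produces a small $p$-value under
both. For most pairs of permutations such a block is unlikely to exist, however
many blocks there are.

It matters that we use (A1) for each fixed pair of permutations and average
afterwards. The proof of Lemma~2 in \cite{MMB} first averages over two random
permutations and then factors the expectation over the blocks. The blocks share
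these permutations, so the factorization can fail. For example, take i.i.d.\
continuous data, two-sample Wilcoxon tests, $B\ge2$ blocks of size one and a
threshold $c\in S_n\cap(0,1)$. Put
$\varphi(g,h)=P\{p_1(gW)>c,\ p_1(hW)>c\}$. The factorization asserts that the
average of $\varphi^B$ over $\G^2$ equals the $B$th power of the average of
$\varphi$. But $\varphi$ has average $(1-c)^2$ and equals $1-c$ on the diagonal.
It is therefore not constant, and Jensen's inequality is strict.
Theorem~\ref{th:main} shows that the conclusion of \cite{MMB} is unaffected.

We have not revisited the separate analysis of discreteness for the Wilcoxon test
in \cite[Theorem~2]{MMB}.

\section{Proofs}\label{sec:proofs}

We first prove the theorem, and then the variance inequality that it uses.

\subsection{Proof of Theorem~\ref{th:main}}

Write $c=c(\alpha-\delta)$ and $\pi_b(s)=P\{p^{(b)}(W)\le s\}$. We may assume that
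$c>0$, since otherwise the left side of \eqref{eq:main} is zero.

Let $s$ be either $c$ or $c(\alpha)$, so that $s\in S_n$ and $s\ge c$. By (A1)
with $g$ and $h$ the identity,
\[
 1-\alpha\le P\Bigl(\min_{j\in I}p_j(W)>s\Bigr)
 =\prod_b\{1-\pi_b(s)\}\le\exp\Bigl\{-\sum_b\pi_b(s)\Bigr\}.
\]
Thus $\sum_b\pi_b(s)\le L$. As $\pi_b(s)\ge s$ by (B3), also $s\le L/B$. Either
version of (B2) now gives
\begin{equation}\label{eq:small}
 P^*\bigl(p_j(W)\le c\bigr)\le rL/B\qquad\text{for all $j$ and $W$.}
\end{equation}

Let $U_b=\{g\in\G:p^{(b)}(gW)\le c\}$ and $U=\bigcup_bU_b$. By (B1),
\[
 E\mu(U_b)=\pi_b(c),\qquad
 E\mu(U)=P\Bigl(\min_{j\in I}p_j(W)\le c\Bigr)\le\alpha-\delta,
\]
and $\mu(U_b)\le m_BrL/B$ by \eqref{eq:small} and the union bound. Assumption (A1)
gives the hypothesis of Lemma~\ref{lem:cover} below, so
\begin{equation}\label{eq:var}
 \Var\mu(U)\le\sum_bE\bigl[\mu(U_b)^2\bigr]
 \le\frac{m_BrL}{B}\sum_b\pi_b(c)\le rL^2\,\frac{m_B}{B}.
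\end{equation}

If $\hat c(\alpha)<c$, then the definition of $\hat c(\alpha)$, the union bound
and \eqref{eq:small} yield
\[
 \alpha<P^*\Bigl(\min_{1\le j\le m}p_j(W)\le c\Bigr)
 \le\mu(U)+|I'|\,rL/B\le\mu(U)+\delta/2.
\]
Hence $\mu(U)$ exceeds its mean by more than $\delta/2$. Chebyshev's inequality
and \eqref{eq:var} give \eqref{eq:main}. Under (A2), the condition
$rL|I'|/B\le\delta/2$ holds for all large $m$, and the limit statement
follows.\qed

\begin{lemma}\label{lem:cover}
Let $U_1,\ldots,U_B$ be random subsets of $\G$, with union $U$. Suppose that for
all $g,h\in\G$ the events $\{g\notin U_b,\ h\notin U_b\}$, $b=1,\ldots,B$, are
mutually independent. Then $\Var\mu(U)\le\sum_bE[\mu(U_b)^2]$.
\end{lemma}

\begin{proof}
Fix $g,h$, and put $x_b=P(g\notin U_b,\ h\notin U_b)$ and
$y_b=P(g\notin U_b)P(h\notin U_b)$. Complementing two events does not change the
covariance of their indicators, so
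\[
 x_b-y_b=\Cov\bigl(1\{g\in U_b\},1\{h\in U_b\}\bigr)\le P(g\in U_b,\ h\in U_b).
\]
By the same fact and the hypothesis for the pairs $(g,h)$, $(g,g)$ and $(h,h)$,
\begin{align*}
 \Cov\bigl(1\{g\in U\},1\{h\in U\}\bigr)
 &=\prod_bx_b-\prod_by_b\\
 &=\sum_b(x_b-y_b)\prod_{a<b}x_a\prod_{a>b}y_a
 \le\sum_bP(g\in U_b,\ h\in U_b),
\end{align*}
since every $x_a$ and $y_a$ lies in $[0,1]$. Now average over $(g,h)\in\G^2$. The
left side becomes $\Var\mu(U)$ and the right side becomes
$\sum_bE[\mu(U_b)^2]$.
\end{proof}

\end{document}
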